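\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title{Laplace spectra in closed form on compact Lie groups with torus symmetry}
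\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the left-invariant metrics on a compact connected Lie group which are also right-invariant under a maximal torus. We prove that the Laplace eigenvalues of such a metric lie in a finitely generated field if and only if the metric is built from a chain of subgroups, and we classify the metrics in this family whose Schr\"odinger flow is periodic. For groups of types A, D and E, we show that every metric in the family which does not come from a chain has eigenvalues that cannot be expressed by radicals.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{1ex}

\section{Introduction}

The Laplace operator of a left-invariant metric on a compact Lie group $G$ is a quadratic element of the enveloping algebra. By the Peter--Weyl theorem, its eigenvalues are those of an infinite list of finite matrices. Closed formulas for these eigenvalues are nevertheless rare. They are classical for bi-invariant metrics \cite{BM}. Using the theory of Riemannian submersions \cite{BB}, they have been extended to naturally reductive metrics: see the work of C.~Gordon and C.~Sutton \cite{GS} and of I.~Agricola and J.~Henkel \cite{AH}. A family of metrics on flag manifolds was treated by D.~Bykov and A.~Kuzovchikov \cite{BK}. In these examples the Laplacian is a combination of commuting Casimir operators, and the computation reduces to branching rules.

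Beyond such examples, what is known concerns the first eigenvalue \cite{Ur,La} or the multiplicities for generic metrics \cite{Sc}. E.~Lauret remarks in \cite[Section 3.1]{La} that an explicit expression for all the eigenvalues does not seem feasible even for $SU(2)$. The same situation occurs for Heisenberg magnets. R.~Steinigeweg and H.-J.~Schmidt \cite{SS} diagonalized those which can be assembled from uniformly coupled subsystems, and noted that they knew of no analytic solution for a triangle with three different couplings. This raises the problem of deciding whether Casimir operators are the only source of closed formulas. We know of no earlier result which rules out other sources.

In the present article we solve this problem for the metrics which are right-invariant under a maximal torus $T$. Such a metric is given by an inner product on the Lie algebra of $T$ and one positive number for each positive root. We call it \emph{nested} when these numbers come from a chain of subgroups between $G$ and $T$ (Definition \ref{D:nested}). Its eigenvalues are then rational linear combinations of finitely many numbers. Theorem \ref{T:main} shows that, for every compact connected $G$, the eigenvalues of a metric which is not nested do not even lie in a finitely generated field. Theorem \ref{T:radicals} shows that, if $G$ is simply laced, they cannot all be expressed by radicals over any such field. No genericity assumption is made in either theorem. As consequences, we determine when the Schr\"odinger flow is periodic (Corollary \ref{C:periodic}), and we prove that the magnets diagonalized in \cite{SS} are the only ones which are solvable by radicals for all choices of the spins (Corollary \ref{C:magnet}).

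In Section \ref{sec:prelim}, we fix our notation and use Hilbert's irreducibility theorem to turn the highest weight into a free parameter. An arithmetic hypothesis on the spectrum then becomes a statement about the Galois groups of certain matrix pencils. In the setting of Theorem \ref{T:main}, these pencils must have linear eigenvalues, which is property L of T.~Motzkin and O.~Taussky \cite{MT}. Section \ref{sec:low} exploits this in rank at most four. Since the Laplacian does not depend on a choice of simple roots, each obstruction found there applies to every Levi subsystem.

Section \ref{sec:nec} shows that these obstructions suffice in all ranks. In type A, this is the known description of edge-labelled complete graphs without three-coloured triangles or induced paths on four vertices \cite{Ga,Se,BD}. The path also appears in \cite{SS}, as the obstruction to having enough quadratic constants of motion. Our argument for general root systems borrows from \cite{Ga} the idea of propagating colours through triangles. It reveals a further obstruction in type $D_4$ which cannot be seen in rank three (Remark \ref{R:D4}). The classification theorems are proved in Section \ref{sec:main}.

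Two questions are left open. We do not know whether Theorem \ref{T:radicals} holds in types B, C, F and G, where the matrices we use are too small to have non-solvable Galois groups. Our method also says nothing about metrics without torus symmetry, because it relies on weight spaces whose dimension stays fixed as the highest weight varies.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a compact connected Lie group with maximal torus $T$, and $\mfg$, $\mfh$ are their complexified Lie algebras. We denote by $\Phi$ the root system and by $\mcX$ the character lattice of $T$. All $G$-modules are finite-dimensional.

Fix an invariant symmetric bilinear form $(\,,\,)$ on $\mfg$ which is negative definite on the Lie algebra of $G$, and whose dual form takes rational values on $\mcX$. Choose root vectors with $(e_\al,e_{-\al})=1$. Then $h_\al=[e_\al,e_{-\al}]$ satisfies $\mu(h_\al)=(\mu,\al)$.

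A subset $\Psi=-\Psi$ of $\Phi$ is a \emph{closed subsystem} if $(\Psi+\Psi)\cap\Phi\subset\Psi$. It is then the root system of a compact connected subgroup $G_\Psi\supset T$. A set of roots \emph{generates} the smallest closed subsystem containing it. A \emph{Levi subsystem} is the intersection of $\Phi$ with a subspace. Every base of a Levi subsystem extends to a base of $\Phi$.

\subsection{Invariant metrics and labellings}

A \emph{labelling} is a function $c:\Phi\to\R$ with $c(-\al)=c(\al)$. We set $X_c=\sum_{\al\in\Phi}c(\al)e_\al e_{-\al}$. For any choice of positive roots,
\begin{equation}\label{XY}
X_c=2Y_c+\sum_{\al>0}c(\al)h_\al,\quad\text{where}\quad Y_c=\sum_{\al>0}c(\al)\,e_{-\al}e_\al .
\end{equation}

The spectrum of a left-invariant metric is the set of eigenvalues of $-\sum_j x_j^2$ on all $G$-modules, where $\{x_j\}$ is an orthonormal basis for the metric: see \cite[Section 2.1]{La}. If the metric is right-invariant under $T$, this element has the form
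\[
\Delta=Q+X_c .
\]
Here $c$ is a labelling with positive values, and $Q\in S^2\mfh$ is a positive definite quadratic form on $\mcX\otimes\R$ which acts on vectors of weight $\mu$ by $Q(\mu)$. Every such pair $(Q,c)$ arises from a unique metric.

\begin{defn}\label{D:nested}
A labelling $c$ is nested if there is a chain of closed subsystems $\Phi=\Phi_0\supset\Phi_1\supset\cdots\supset\Phi_s=\emptyset$ such that, for each $j<s$ and each irreducible component $\Psi$ of $\Phi_j$, the set $\Psi\setminus\Phi_{j+1}$ is nonempty and $c$ is constant on it. A metric is nested if its labelling is.
\end{defn}

Adding to $c$ a function which is constant on each component of $\Phi$ does not affect this property.

For $\Psi$ as in the definition, let $1_\Psi$ be its indicator function, $\rho_\Psi$ the half sum of its positive roots, and $\la_\Psi$ the orthogonal projection of a weight $\la$ to the span of $\Psi$. The element $X_{1_\Psi}$ is a Casimir operator minus its Cartan part. It therefore acts on the $\mu$-weight space of the irreducible $G_{\Phi_j}$-module of highest weight $\la$ by
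\begin{equation}\label{casimir}
\omega_\Psi(\la,\mu)=(\la_\Psi,\la_\Psi+2\rho_\Psi)-(\mu_\Psi,\mu_\Psi)\in\Q .
\end{equation}

A nested labelling can be written as $c=\sum_j\sum_\Psi t_{j,\Psi}1_\Psi$, where each $t_{j,\Psi}$ is a label or a difference of two labels. Restricting a $G$-module step by step along the chain gives the following familiar formula.

\begin{prop}\label{P:formula}
The eigenvalues of a nested metric are the numbers
\[
Q(\mu)+\sum_{j<s}\sum_\Psi t_{j,\Psi}\,\omega_\Psi(\la^{(j)},\mu).
\]
Here $\la^{(0)},\ldots,\la^{(s)}=\mu$ are the highest weights of irreducible modules of $G_{\Phi_0},\ldots,G_{\Phi_s}=T$, each occurring in the restriction of the previous one.
\end{prop}

\subsection{Preliminary properties of polynomials}

We write $\Gal(p/F)$ for the Galois group of the splitting field of $p$ over $F$, and $y=(y_1,\ldots,y_r)$ for a tuple of indeterminates.

\begin{lemma}\label{L:spec}
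Let $F$ be a field of characteristic zero and let $p\in F[y][E]$ be monic in $E$.
\begin{enumerate}
\item[(a)] Specializing some of the $y_i$ to elements of $F$ replaces $\Gal(p/F(y))$ by a subquotient.
\item[(b)] If the total degree of $p$ equals its degree in $E$, the same holds when $p$ is replaced by its homogeneous part of top degree.
\item[(c)] If $F$ is finitely generated over $\Q$, there is $y^0\in\Z_{\geq0}^r$ such that $\Gal(p(E;y^0)/F)\cong\Gal(p/F(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because a decomposition group maps onto the Galois group of the residue extension \cite[Chapter VII, \S2]{Lg1}. For (b), homogenize $p$ with a new variable, which does not change the Galois group, and set that variable to zero.

Part (c) is Hilbert's irreducibility theorem \cite[Chapter 9]{Lg2}. To obtain integer points, choose a transcendence basis $t$ of $F$. Apply the theorem over $\Q$ to the minimal polynomial over $\Q(t,y)$ of a primitive element of the splitting field, and recall that Hilbert subsets of $\Q^r$ contain almost all integer points \cite[Section 3.4]{Ser}.
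\end{proof}

\begin{defn}
A labelling $c$ is split if the eigenvalues of $X_c$ on all $G$-modules lie in a single finitely generated field $F\subset\C$. It is solvable if they are all expressible by radicals over a single such field.
\end{defn}

A split labelling is solvable. We always enlarge $F$ so that it contains the labels.

\begin{lemma}\label{L:hilbert}
Let $c$ be split (resp.\ solvable) and let $p\in F[y][E]$ be monic. Let $y^0\in\Q^r$, and let $v_1,\ldots,v_r$ be a basis of $\Q^r$. Suppose that, for all $y\in y^0+\sum_i\Z_{\geq0}v_i$, every root of $p(E;y)$ has the form $a\theta+b$ with $a,b\in F$ and $\theta$ an eigenvalue of $X_c$. Then $\Gal(p/\C(y))$ is trivial (resp.\ solvable).
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:spec}(c) after an affine change of variables, and note that $\Gal(p/\C(y))$ is a subgroup of $\Gal(p/F(y))$.
\end{proof}

\subsection{Layers}

Let $\beta,\al_1,\ldots,\al_r$ belong to a base of $\Phi$. Assume that the $\al_i$ are pairwise orthogonal and that $d_i=-\langle\beta,\al_i^\vee\rangle>0$ for all $i$. The set of roots
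\[
\Lambda=\Big\{\ga=\beta+\sum_i k_i\al_i\;:\;0\leq k_i\leq d_i\Big\}
\]
will be called a \emph{layer} with \emph{steps} $\al_1,\ldots,\al_r$. Put $c_i=c(\al_i)$.

We define matrices with rows and columns indexed by $\Lambda$, depending on indeterminates $z,m_i,n_i$. Let $C$ be diagonal with entries $c(\ga)$. Let $J_i$ have entries
\[
(J_i)_{\ga,\ga}=k_i(m_i-n_i),\qquad (J_i)_{\ga,\ga-\al_i}=k_im_i,\qquad (J_i)_{\ga,\ga+\al_i}=(d_i-k_i)n_i,
\]
and all other entries zero. Finally, set
\begin{equation}\label{M}
M=zC+\sum_{i=1}^r(C-c_i)J_i .
\end{equation}
Replacing $c$ by $ac+b$ replaces $M$ by $aM+bz$, so we may normalize two labels at will. Conjugation by the diagonal matrix with entries $(-1)^{k_i}$ changes the sign of the off-diagonal part of $J_i$ and fixes $C$ and the other $J_j$.

\begin{prop}\label{P:layer}
If $c$ is solvable, then $\det(E-M)$ has solvable Galois group over $\C(z,m,n)$. If $c$ is split, then the eigenvalues of $M$ are linear forms in $z$, the $m_i$ and the $n_i$.
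\end{prop}

\begin{proof}
Let $a_i=(\al_i,\al_i)/2$, $e_i=a_i^{-1}e_{\al_i}$ and $f_i=e_{-\al_i}$. Choose nonzero vectors $F_\ga\in\mfg_{-\ga}$ for $\ga\in\Lambda$ such that
\[
[f_i,F_\ga]=(k_i+1)F_{\ga+\al_i},\qquad [e_i,F_\ga]=(d_i-k_i+1)F_{\ga-\al_i}.
\]
Here and below, terms indexed outside $\Lambda$ are zero.

Let $\la\in\mcX$ be dominant with $\langle\la,\beta^\vee\rangle\geq1$. Let $n_i\geq d_i$ be integers such that $m_i=\langle\la,\al_i^\vee\rangle-n_i\geq0$, and put $\mu=\la-\beta-\sum_in_i\al_i$. By these inequalities, the $\mu$-weight space of the irreducible module with highest weight $\la$ and highest weight vector $v$ coincides with that of the Verma module. It thus has the basis
\[
u_\ga=F_\ga\prod_i\frac{f_i^{\,n_i-k_i}}{(n_i-k_i)!}\,v\qquad(\ga\in\Lambda).
\]

Let $\mfl=\mfh+\sum_i(\C e_i+\C f_i)$. We view $u_\ga$ as an element $F_\ga\otimes w$ of the tensor product of the $\mfl$-modules $\sum_\ga\C F_\ga$ and $U(\mfl)v$. Only the roots $\al_i$ and those in $\Lambda$ contribute to $Y_cu_\ga$. The root $\al_i$ contributes $a_ic_if_ie_iu_\ga$.

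For $\delta\in\Lambda$ we have $e_\delta w=0$. If $\{x_j\}$ and $\{x^j\}$ are dual bases of $\mfl$, then $[e_\delta,F_\ga]=-\sum_j(e_\delta,[x_j,F_\ga])x^j$. Hence the roots in $\Lambda$ together contribute $-C\sum_j[x_j,F_\ga]\otimes x^jw$. Adding these terms gives
\begin{align*}
Y_cu_\ga=D_\ga u_\ga&+\sum_ia_i\big(c_i-c(\ga+\al_i)\big)(k_i+1)(m_i+k_i+1)\,u_{\ga+\al_i}\\
&+\sum_ia_i\big(c_i-c(\ga-\al_i)\big)(d_i-k_i+1)(n_i-k_i+1)\,u_{\ga-\al_i},
\end{align*}
where
\[
D_\ga=c(\ga)(\ga,\mu+\ga)+\sum_ia_ic_i\big(k_i(d_i-k_i+1)+(n_i-k_i)(m_i+k_i+1)\big).
\]

Set $z=(\beta,\mu)$ and note that $(\al_i,\mu)=a_i(m_i-n_i+d_i)$. After subtracting the scalar $\sum_ia_ic_in_i(m_i+1)$, the entries of $Y_c$ are affine functions of $z,m,n$. Their linear parts form the matrix $M$, once we conjugate by the signs $(-1)^{\sum_i k_i}$ and absorb $a_i$ into $m_i$ and $n_i$.

The allowed pairs $(\la,n)$ include a set of the form required by Lemma \ref{L:hilbert}, and $z,m_i,n_i$ are algebraically independent functions of $(\la,n)$. The result now follows from \eqref{XY} and Lemmas \ref{L:hilbert} and \ref{L:spec}(b). In the split case, the roots of $\det(E-M)$ are rational functions which are integral over the polynomial ring and homogeneous of degree one, so they are linear forms.
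\end{proof}

\section{Labellings in low rank}\label{sec:low}

Divide the set of labels in any way into two parts, and call a root \emph{red} or \emph{blue} according to the part containing its label. All statements in this section hold for every such choice of \emph{colours}, and in particular with red and blue interchanged.

We will often use the following observation. If $\al$, $\beta$ and $\al+\beta$ are roots which do not have three different labels, then
\begin{equation}\label{star}
\text{if exactly two of them have the same colour, those two have the same label.}
\end{equation}

\subsection{Subsystems of types $A_2$ and $A_3$}

We identify the roots $\pm(\eps_i-\eps_j)$ of $A_{n-1}$ with the edge $ij$ of a complete graph, and write $c_{ij}$ for their label. A system of type $A_3$ is \emph{path-coloured} if its red edges form a path of length three. Its blue edges then do so too.

\begin{prop}\label{P:A}
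If $c$ is solvable, then no Levi subsystem of type $A_2$ has three different labels, and no Levi subsystem of type $A_3$ is path-coloured.
\end{prop}

\begin{proof}
\emph{Step 1: a tridiagonal matrix.} Consider the ring generated by the Pl\"ucker coordinates $p_{ij}=-p_{ji}$, $1\leq i,j\leq4$, subject to $p_{14}p_{23}=p_{13}p_{24}-p_{12}p_{34}$. The matrix unit $E_{ij}\in\mathfrak{gl}_4$ acts as the derivation which replaces the index $j$ by $i$. The part of degree $N$ is the irreducible module $V_N$ of highest weight $(N,N,0,0)$. For $a,b,x\in\Z_{\geq0}$ and $N=a+b+x+8$, the monomials
\[
u_j=p_{12}^{\,a+j}\,p_{34}^{\,j}\,p_{13}^{\,b+4-j}\,p_{24}^{\,4-j}\,p_{23}^{\,x}\qquad(0\leq j\leq4)
\]
form a basis of a weight space of $V_N$. With $K_{ij}=E_{ij}E_{ji}$, the Pl\"ucker relation gives
\begin{align*}
K_{12}u_j&=(b+4-j)\big((x+5-j)u_j-(4-j)u_{j+1}\big),\\
K_{13}u_j&=(a+j)\big((x+1+j)u_j-j\,u_{j-1}\big).
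\end{align*}

The restriction of $V_N$ to $\mfsl_2\oplus\mfsl_2$ is a sum of products of two modules of equal dimension. Hence $K_{12}-K_{34}$ acts on each weight space as a rational scalar, and so do $K_{13}-K_{24}$ and $K_{14}-K_{23}$. The same is true of $\sum_{i<j}K_{ij}$, by \eqref{casimir}. Up to a scalar in $F$, the operator $\sum_{i<j}c_{ij}K_{ij}$ therefore acts as
\[
Z=AK_{12}+BK_{13},\qquad A=c_{12}+c_{34}-c_{14}-c_{23},\quad B=c_{13}+c_{24}-c_{14}-c_{23}.
\]

\emph{Step 2: if $AB(A-B)\neq0$, then $P=\det(E-Z)$ has Galois group $\mathrm{Alt}_5$ or $\mathrm{Sym}_5$ over $\C(a,b,x)$.} The diagonal entries $\ell_j$ of $Z$ are affine in $x$, with distinct slopes $A(b+4)+Ba+(B-A)j$. The off-diagonal entries do not involve $x$, so the eigenvalues are $\ell_j+O(1/x)$ as $x\to\infty$. In particular, each monic factor of $P$ determines a subset of $\{0,\ldots,4\}$ through the slopes of its roots, and this subset does not depend on $(a,b)$.

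Set $(a,b)=(-p,q-4)$, where $0\leq p<q\leq4$. Then
\[
\pi_j:=Z_{j,j+1}Z_{j+1,j}=AB(4-j)(j+1)(q-j)(j+1-p).
\]
This vanishes for $j=p-1$ and $j=q$, so the characteristic polynomial of the block indexed by $p,\ldots,q$ divides the specialization of $P$.

For $q=p+1$, that polynomial is a quadratic with discriminant $(\ell_p-\ell_{p+1})^2+4\pi_p$, which is not a square in $\C[x]$. Thus the subset attached to a factor of $P$ contains $p$ if and only if it contains $p+1$. It follows that $P$ is irreducible.

For $(p,q)=(2,4)$ we obtain the cubic
\[
(E-\ell_2)(E-\ell_3)(E-\ell_4)-12AB(E-\ell_4)-8AB(E-\ell_2).
\]
A root in $\C[x]$ would have to be one of the $\ell_j$. Clearly $\ell_2$ and $\ell_4$ are not roots, and the value at $\ell_3$ has slope $4AB(B-A)\neq0$. So the cubic is irreducible. By Lemma \ref{L:spec}(a), the Galois group of $P$ is a transitive subgroup of $\mathrm{Sym}_5$ of order divisible by $3$. This proves the claim.

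\emph{Step 3: conclusion.} Let $\Psi$ be a Levi subsystem, with a base extended to a base of $\Phi$. In an irreducible $G$-module, the highest weight vector generates an irreducible $G_\Psi$-module, on which $Y_c$ acts as $Y_{c|_\Psi}$. Every irreducible module of the derived algebra of $G_\Psi$ with highest weight in the root lattice of $\Psi$ arises in this way: add to that weight a suitable multiple of the sum of the other fundamental weights.

Suppose that $\Psi$ has type $A_2$ and three different labels. Put $c_{i4}=0$, so that $AB(A-B)\neq0$. The vectors $u_j$ lie in the $\mathfrak{gl}_3$-submodule of $V_N$ of highest weight $(N,N-4,0)$. As a weight of $\mfsl_3$, this is in the root lattice when $N\equiv2\bmod3$. Step 2 then contradicts Lemma \ref{L:hilbert}.

Suppose that $\Psi$ has type $A_3$ with red edges $12$, $23$, $34$. By the first assertion and \eqref{star}, the red edges have a common label $r$ and the blue edges a common label $s$. Then $A=r-s=-B\neq0$. Taking $N$ even, we reach the same contradiction.
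\end{proof}

\subsection{Subsystems of type $D_4$}

A colouring of $D_4$ is \emph{exceptional} if, in suitable standard coordinates and up to interchanging the colours, it is given by
\begin{equation}\label{exc}
\begin{aligned}
\text{blue:}\quad&\eps_1-\eps_2,\quad\eps_1-\eps_3,\quad\eps_1-\eps_4,\quad\eps_2-\eps_3,\quad\eps_1+\eps_3,\quad\eps_3+\eps_4;\\
\text{red:}\quad&\eps_2-\eps_4,\quad\eps_3-\eps_4,\quad\eps_1+\eps_2,\quad\eps_1+\eps_4,\quad\eps_2+\eps_3,\quad\eps_2+\eps_4.
\end{aligned}
\end{equation}

\begin{rmk}\label{R:D4}
Up to signs, $D_4$ has eighteen pairs of orthogonal roots. They form three orbits under the Weyl group, which are permuted by triality. In \eqref{exc}, the pairs of a single colour are
\begin{gather*}
\{\eps_1\pm\eps_3\},\ \{\eps_2\pm\eps_4\};\qquad
\{\eps_1-\eps_4,\eps_2-\eps_3\},\ \{\eps_1+\eps_4,\eps_2+\eps_3\};\\
\{\eps_1-\eps_2,\eps_3+\eps_4\},\ \{\eps_1+\eps_2,\eps_3-\eps_4\}.
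\end{gather*}
Each orbit thus contains one blue pair and one red pair, orthogonal to each other. Consequently, in \emph{any} standard coordinates we may renumber so that $\eps_1\pm\eps_3$ are blue, $\eps_2\pm\eps_4$ are red, and the other four pairs $\eps_i\pm\eps_j$ are mixed.

Each subsystem of type $A_3$ contains exactly one of the six listed pairs, whereas a path-coloured one would contain two. So Proposition \ref{P:A} does not exclude \eqref{exc}.
\end{rmk}

\begin{prop}\label{P:D4}
If $c$ is solvable, then no Levi subsystem of type $D_4$ has an exceptional colouring.
\end{prop}

\begin{proof}
Given \eqref{exc}, consider the layer with $\beta=\eps_4-\eps_1$, blue steps $\al_1=\eps_1-\eps_3$ and $\al_2=\eps_1+\eps_3$, and red step $\al_3=\eps_2-\eps_4$. Denote its elements by $k_1k_2k_3$. Then $100,110,011,111$ are red and $000,010,001,101$ are blue.

By Proposition \ref{P:A} and \eqref{star}, consecutive terms in each of the lists
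\[
110,\ 100,\ \al_3,\ 011,\ 111\qquad\text{and}\qquad 010,\ \al_1,\ 000,\ 001,\ \al_2,\ 101
\]
have equal labels. We may therefore take the red label to be $1$ and the blue label to be $0$. Then $M=C(z+J_1+J_2)+(C-1)J_3$.

The rows $000$ and $001$ have nonzero entries only in the columns $000$ and $001$. Among the other six indices, the cycles formed by nonzero off-diagonal entries are $100\leftrightarrow110$, $011\leftrightarrow111$ and
\[
100\to110\to010\to011\to111\to101\to100 .
\]
Put $y=z+m_1-n_1+m_2-n_2$ and $t=n_3-m_3$. It follows that $\det(E-M)$ is divisible by $q(E)-w$, where
\[
q(E)=E(E-t)\prod_{i=1}^2(E-y+m_i)(E-y-n_i),\qquad w=m_1n_1m_2n_2\,m_3(m_3+t).
\]

Five of the roots of $q$ can be prescribed freely. We may thus specialize $y,t,m_1,n_1,m_2,n_2$ so that $q$ has five distinct critical values and $m_1n_1m_2n_2\neq0$. The Galois group of $q(E)-w$ over $\C(w)$ is then $\mathrm{Sym}_6$ \cite[Section 4.4]{Ser}. Over the quadratic extension $\C(m_3)$ it still contains $\mathrm{Alt}_6$. This contradicts Proposition \ref{P:layer} and Lemma \ref{L:spec}(a).
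\end{proof}

\subsection{Subsystems with two root lengths}

\begin{lemma}\label{L:string}
Let $c$ be split, and let $\al,\ga,\ga+\al$ be roots with $c(\ga)\neq c(\al)\neq c(\ga+\al)$. If they lie in a component of type $G_2$, assume that $\al$ is short. Then $c$ is constant on the $\al$-string through $\ga$.
\end{lemma}

\begin{proof}
The root $\al$ and the lowest root of the string form a base of a Levi subsystem of rank two. Hence the string is a layer with the single step $\al$. Index it by $k=0,\ldots,d$, denote its labels by $g_k$, and normalize $c(\al)=0$.

The rows of $M$ with $g_k=0$ vanish. Let $p<q$ be the endpoints of a maximal interval on which $g_k\neq0$. By Proposition \ref{P:layer}, the corresponding block of $M$ has linear eigenvalues. At $n=0$ this block is triangular, with distinct diagonal entries $\ell_k=g_k(z+km)$. Its eigenvalues are therefore $\ell_k+\eta_kn$ for some constants $\eta_k$. Expanding the determinant to first order in $n$ gives
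\[
\eta_k=-kg_k+\frac{b_k\,m}{\ell_k-\ell_{k+1}}+\frac{b_{k-1}\,m}{\ell_k-\ell_{k-1}},\qquad b_k=g_kg_{k+1}(k+1)(d-k),
\]
where terms involving an index outside $[p,q]$ are omitted.

By induction on $k$, each $m/(\ell_k-\ell_{k+1})$ is constant. Thus $g_p=\cdots=g_q$, and we scale this label to $1$. Then $\eta_p=-p-(p+1)(d-p)$. At $m=0$ the block is again triangular, with diagonal entries $z-kn$. Hence $p+(p+1)(d-p)\leq q\leq d$, which forces $p=0$ and $q=d$.
\end{proof}

In particular, \eqref{star} applies to a split labelling in every component other than $G_2$.

\begin{lemma}\label{L:two}
Let $c$ be split, and let $\Lambda$ be a layer such that $c$ takes only two values on $\Lambda\cup\{\al_1,\ldots,\al_r\}$.
\begin{enumerate}
\item[(a)] Draw an arrow $\ga\to\ga\pm\al_i$ within $\Lambda$ whenever $c(\ga)\neq c_i$. Then no directed cycle contains both labels.
\item[(b)] If $r=2$, $d_1=d_2=1$ and $c_1=c_2$, then the number of roots in $\Lambda$ with label different from $c_1$ is not three.
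\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the labels to be $0$ and $1$.

For (a), set $m_i=n_i=1$. Each $C-c_i$ has entries of a single sign. After conjugating by signs, we have $M=zC+N$, where $N$ has non-negative entries which are positive exactly along the arrows. Suppose that a strongly connected component contains both labels. The Perron--Frobenius eigenvalue of the corresponding block is simple, and hence is an analytic function of $z\in\R$. By Proposition \ref{P:layer}, this function is affine. But it equals $z+O(1)$ as $z\to+\infty$ and is bounded as $z\to-\infty$, which is impossible.

For (b), take $c_1=0$ and set $m_i=n_i$. If the number were three, $M$ would have the eigenvalues $z\pm\sqrt{n_1^2+n_2^2}$, contrary to Proposition \ref{P:layer}.
\end{proof}

Below, $B_n$ has roots $\pm\eps_i$ and $\pm\eps_i\pm\eps_j$, while $C_n$ has roots $\pm2\eps_i$ and $\pm\eps_i\pm\eps_j$.

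\begin{prop}\label{P:BC}
If $c$ is split, then the following hold in Levi subsystems of the indicated types.
\begin{enumerate}
\item[(a)] In $B_2$, if the short roots are not all of one colour, then the long roots are.
\item[(b)] In $B_3$, if $\eps_1,\eps_2,\eps_1\pm\eps_3$ are red and $\eps_3,\eps_2\pm\eps_3$ are blue, then $\eps_1\pm\eps_2$ are red.
\item[(c)] In $C_3$, if the three short roots $\eps_i+\eps_j$ are blue and at least two of the three roots $\eps_i-\eps_j$ with $i<j$ are red, then the long roots are blue.
\item[(d)] In $C_3$, the system of type $A_3$ formed by the short roots is not path-coloured.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), suppose that $\eps_1+\eps_2$ has the colour of $\eps_2$, say, and apply Lemma \ref{L:string} with $\al=\eps_1$ and $\ga=\eps_2$.

In each of the layers used below, \eqref{star} shows that all the red roots among the layer and its steps have the same label, and likewise for the blue ones. Hence Lemma \ref{L:two} applies.

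(b) Otherwise, after changing the sign of $\eps_1$ if necessary, $\eps_1+\eps_2$ is blue. Take $\beta=\eps_3-\eps_1$, with the red step $\eps_1$ and the blue step $\eps_2-\eps_3$. The cycle $\eps_2\to\eps_3\to\eps_3+\eps_1\to\eps_2+\eps_1\to\eps_2$ contradicts Lemma \ref{L:two}(a).

(c) Say that $\eps_1-\eps_2$ and $\eps_2-\eps_3$ are red. By (a), the long roots have a single colour. Suppose it is red. If $\eps_1-\eps_3$ is blue, then the layer with $\beta=\eps_2-\eps_3$ and red steps $\eps_1-\eps_2$, $2\eps_3$ has exactly three blue roots. If $\eps_1-\eps_3$ is red, then the layer with $\beta=-\eps_2-\eps_3$, blue step $\eps_1+\eps_2$ and red step $2\eps_3$ is a directed cycle with alternating colours. Both cases contradict Lemma \ref{L:two}.

(d) Otherwise, we may number the coordinates so that $\eps_1\pm\eps_3$ are red, $\eps_2\pm\eps_3$ are blue, and $\eps_1\pm\eps_2$ have different colours. By (a), $2\eps_1$ and $2\eps_2$ have the same colour, and by symmetry we may assume it is blue. The layer with $\beta=\eps_3-\eps_1$ and blue steps $\eps_2-\eps_3$, $2\eps_1$ then has exactly three red roots. This contradicts Lemma \ref{L:two}(b).
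\end{proof}

\section{Necessary conditions in arbitrary rank}\label{sec:nec}

Call a labelling \emph{admissible} if it satisfies the conclusions of Propositions \ref{P:A}, \ref{P:D4} and \ref{P:BC} and of Lemma \ref{L:string}, for every choice of colours. Split labellings are admissible. If $\Phi$ is simply laced, then Proposition \ref{P:BC} is vacuous and the conclusion of Lemma \ref{L:string} follows from that of Proposition \ref{P:A}. In that case solvable labellings are admissible as well.

The aim of this section is Proposition \ref{P:top}, which produces the first step of the chain in Definition \ref{D:nested}. We begin with a lemma on colourings.

\begin{lemma}\label{L:ADE}
Let $\Sigma$ be an irreducible simply laced root system in which each pair of opposite roots is coloured red or blue. Suppose that no subsystem of type $A_3$ is path-coloured and no subsystem of type $D_4$ is exceptional. Then the red roots or the blue roots fail to generate $\Sigma$.
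\end{lemma}

\begin{proof}
We identify opposite roots and call a subsystem of type $A_2$ a \emph{triangle}. A root is \emph{odd} in a triangle if the other two roots both have the opposite colour. Let $o(\al)$ be the number of triangles in which $\al$ is odd.

\emph{Step 1: if $\al$ is odd in the triangle $\{\al,\beta,\beta'\}$, then $s_\al$ sends each triangle in which $\beta$ is odd to one in which $\beta'$ is odd. In particular, $o(\beta)=o(\beta')$.}

Two distinct triangles with a common root span a subsystem of type $A_3$. We may thus assume that $\al=23$ is blue, that $\beta=24$ and $\beta'=34$ are red, and that $\beta$ is odd in the triangle on $\{1,2,4\}$. Then $12$ and $14$ are blue. If $13$ were red, the red edges would form a path. Hence $13$ is blue, as required.

\emph{Step 2: some root satisfies $o(\al)=0$.}

Suppose not, and choose $\al$ with $o(\al)$ minimal, say blue. Then $\al$ is odd in a triangle whose red roots are themselves odd in other triangles. We obtain the configuration of Step 1, in which $12,13,14,23$ are blue, $24,34$ are red, and $\al=23$.

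Let $\tau$ be a triangle in which $12$ is odd. We claim that $\al$ is odd in the image of $\tau$ under the transposition $(1\,3)$. Now $\al$ is also odd in the triangle on $\{2,3,4\}$, which is the image of a triangle in which $12$ is not odd. So the claim gives $o(12)<o(\al)$, a contradiction.

The triangle $\tau$ does not lie in our subsystem $A_3$, so together they span a subsystem of type $A_4$ or $D_4$. By Step 1, the root $14$ is odd in $(2\,4)\tau$, and the root $13$ is odd in $(3\,4)(2\,4)\tau$.

In type $A_4$, the triangle $\tau$ has vertices $\{1,2,5\}$. It follows that $15,25,45,35$ are red, so $\al$ is odd in the triangle on $\{2,3,5\}$, which is $(1\,3)\tau$.

In type $D_4$, write $[ij]=\eps_i+\eps_j$. Then $\tau$ consists of $12$, $[1x]$ and $[2x]$, with $x=4$ or $x=3$. If $x=4$, then $[14],[24],[12],[23]$ are red, and we must show that $[34]$ is red. Suppose it is blue. The subsystem
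\[
\{14,\ 23,\ [12],\ [13],\ [24],\ [34]\}
\]
has type $A_3$ and is not path-coloured, so $[13]$ is blue. We have arrived at the colouring \eqref{exc}, which is excluded.

If $x=3$, then $[13],[23],[34],[14]$ are red, and we must show that $[12]$ is red. If it were blue, the same subsystem would force $[24]$ to be blue. This gives \eqref{exc} with the indices $2$ and $3$ exchanged, and the claim follows.

\emph{Step 3: conclusion.}

By Step 2, we may assume that the set $O$ of red roots $\beta$ with $o(\beta)=0$ is nonempty. If $\beta\in O$ and $\al$ is blue, then $s_\al\beta$ is red, since otherwise $\beta$ would be odd in a triangle. By Step 1, $s_\al\beta\in O$. If the blue roots generated $\Sigma$, their reflections would generate the Weyl group, which is transitive on $\Sigma$. Then $O$ would contain the blue roots, which is absurd.
\end{proof}

\begin{prop}\label{P:two}
Let $\Phi$ be irreducible and not of type $G_2$, and let $c$ be admissible. For every choice of colours, the red roots or the blue roots fail to generate $\Phi$.
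\end{prop}

\begin{proof}
If $\Phi$ is simply laced, this is Lemma \ref{L:ADE}. Two cases remain.

\emph{Case 1: $\Phi=B_n$ with $n\geq2$.}

If the short roots have a single colour, then the roots of the other colour lie in $D_n$. Otherwise, let $I$ and $I'$ be the sets of indices $i$ for which $\eps_i$ is red and blue, respectively. For $i\in I$ and $k\in I'$, the roots $\eps_i\pm\eps_k$ have the same colour by Proposition \ref{P:BC}(a). We call it the colour of $ik$.

Let $I_0$ be the set of $i\in I$ such that $ik$ is red for all $k\in I'$. By Proposition \ref{P:BC}(b), the roots $\eps_i\pm\eps_j$ are red whenever $i\in I_0$ and $j\notin I_0$. If $I_0$ has $p>0$ elements, the blue roots therefore lie in the proper closed subsystem $D_p\times B_{n-p}$. The same argument applies with the colours interchanged.

We may thus assume that every $i\in I$ lies on a blue edge $ik$ and every $k\in I'$ lies on a red one. Choose $i\in I$ whose set of red neighbours in $I'$ is maximal. Choose $l\in I'$ with $il$ blue, and then $j\in I$ with $jl$ red. By maximality, there is $k\in I'$ with $ik$ red and $jk$ blue. By Proposition \ref{P:BC}(b), the root $\eps_i-\eps_j$ is red and $\eps_k-\eps_l$ is blue. The Levi subsystem of type $A_3$ on $\{i,j,k,l\}$ is then path-coloured, a contradiction.

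\emph{Case 2: $\Phi=C_n$ with $n\geq3$, or $\Phi=F_4$.}

The short roots form a root system $\Sigma$ of type $D_n$ or $D_4$. We check that it satisfies the hypotheses of Lemma \ref{L:ADE}. A subsystem of $\Sigma$ of type $A_3$ spans a Levi subsystem of $\Phi$ of type $A_3$ or $C_3$, so it is not path-coloured.

A subsystem of $\Sigma$ of type $D_4$ has standard coordinates in which the $2\eps_i$ are long roots of $\Phi$, and any three of these coordinates span a Levi subsystem of type $C_3$. Suppose that it is exceptional, and number the coordinates as in Remark \ref{R:D4}. After suitable changes of sign, Proposition \ref{P:BC}(c) applied to the indices $1,2,3$ shows that $2\eps_1$ is blue. Applied to $1,2,4$ with the colours interchanged, it shows that $2\eps_1$ is red. So no such subsystem is exceptional.

By Lemma \ref{L:ADE}, we may assume that the red short roots generate a proper subsystem $\Sigma'$ of $\Sigma$. If $\Phi=C_n$ and $\Sigma'\subset D_p\times D_{n-p}$ with $0<p<n$, then all red roots lie in $C_p\times C_{n-p}$. If $\Phi=F_4$ and $\Sigma'$ is a product of copies of $A_1$, then all red roots lie in a subsystem $B_4$. In the remaining cases, $\Sigma'$ has type $A_{n-1}$ in $C_n$, or type $A_2$ or $A_3$ in $F_4$.

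Let $\ga$ be a red long root which is not orthogonal to $\Sigma'$. Choose a red short root $\sigma$ not orthogonal to $\ga$, and a red short root $\sigma'\neq\pm\sigma$ not orthogonal to $\sigma$. These three roots span a Levi subsystem of type $C_3$, in which we may take $\sigma$ and $\sigma'$ to be of the form $\eps_i-\eps_j$. By Proposition \ref{P:BC}(c), some short root $\eps_i+\eps_j$ is red. Hence $\ga$ lies in the span of $\Sigma'$.

Thus every red root is in the span of $\Sigma'$ or is orthogonal to it. The roots with this property form a proper closed subsystem, of type $A_{n-1}$, $A_2\times A_2$ or $C_3\times A_1$, respectively.
\end{proof}

\begin{prop}\label{P:top}
Let $\Phi$ be irreducible and let $c$ be admissible. Then $c$ is constant on the complement of some proper closed subsystem of $\Phi$.
\end{prop}

\begin{proof}
Suppose first that $\Phi=G_2$. If the short roots have a single label, take the subsystem of long roots. Otherwise, some short root $\al$ has a label different from those of the other two pairs of short roots. By Lemma \ref{L:string}, $c$ is constant on the $\al$-strings of length four. These form the complement of a closed subsystem $A_1\times A_1$.

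For the other types, let $\mfg$ stand for the simple Lie algebra with root system $\Phi$. Let $S$ be a maximal set of labels such that $c^{-1}(S)$ generates a proper subsystem $\Psi$, and put $\mfk=\mfh+\sum_{\al\in\Psi}\mfg_\al$. Let $t$ be the label of a root outside $\Psi$, so that $t\notin S$. Let $\mfp$ be the sum of the root spaces $\mfg_\ga$ with $\ga\notin\Psi$ and $c(\ga)=t$.

Suppose that $\ga$ is such a root, that $c(\al)\in S$, and that $\ga+\al$ is a root. Then $\ga+\al\notin\Psi$, so its label is not in $S$. Since $\al,\ga,\ga+\al$ do not have three different labels, $c(\ga+\al)=t$. This shows that $\mfp$ is a $\mfk$-module.

By the maximality of $S$, the subspaces $\mfk$ and $\mfp$ generate $\mfg$. The subalgebra generated by $\mfp$ is therefore a nonzero ideal, and so equals $\mfg$. Hence the roots with label $t$ generate $\Phi$. By Proposition \ref{P:two}, the remaining roots generate a proper closed subsystem, and $c=t$ on its complement.
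\end{proof}

\section{Classification of the metrics with an explicit spectrum}\label{sec:main}

\subsection{The classification theorems}

\begin{thrm}\label{T:main}
Let $G$ be a compact connected Lie group, equipped with a left-invariant metric which is right-invariant under a maximal torus. The following are equivalent:
\begin{enumerate}
\item[(a)] the metric is nested;
\item[(b)] the Laplace eigenvalues span a finite-dimensional vector space over $\Q$;
\item[(c)] the Laplace eigenvalues lie in a finitely generated subfield of $\C$.
\end{enumerate}
\end{thrm}

\begin{thrm}\label{T:radicals}
Suppose in addition that all simple factors of $G$ have type A, D or E. Then the Laplace eigenvalues are all expressible by radicals over some finitely generated subfield of $\C$ if and only if the metric is nested.
\end{thrm}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:radicals}]
If the metric is nested, then Proposition \ref{P:formula} gives (b). This implies (c), which in turn implies expressibility by radicals.

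For the converse, note that the values of $Q$ on $\mcX$ lie in a finitely generated field. Condition (c) therefore implies that $c$ is split, and the condition in Theorem \ref{T:radicals} implies that $c$ is solvable. We prove by induction on $|\Phi|$ that a labelling is nested if it is split, or if it is solvable and $\Phi$ is simply laced. There is nothing to prove when $\Phi=\emptyset$.

Under either hypothesis, $c$ is admissible. By Proposition \ref{P:top}, each irreducible component $\Phi^{(j)}$ of $\Phi$ has a proper closed subsystem $\Psi^{(j)}$ outside which $c$ takes a constant value $t_j$. Let $\Psi=\bigcup_j\Psi^{(j)}$, and let $c'$ be the labelling of $\Psi$ equal to $c-t_j$ on $\Psi^{(j)}$. Then
\[
X_{c'}=X_c-\sum_jt_jX_{1_{\Phi^{(j)}}}.
\]

By \eqref{casimir}, the last sum acts by an element of $F$ on each weight space of an irreducible $G$-module. Every irreducible $G_\Psi$-module occurs in the restriction of such a module. Hence $c'$ is split (resp.\ solvable) as a labelling for $G_\Psi$. Moreover, $\Psi$ is simply laced if $\Phi$ is. By induction $c'$ is nested, and therefore so are $c|_\Psi$ and $c$.
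\end{proof}

\begin{rmk}
The positivity of $c$ and $Q$ has not been used. Both theorems therefore also hold for sub-Laplacians and pseudo-Riemannian Laplacians with the same symmetry.
\end{rmk}

\subsection{Periodic Schr\"odinger flows and Heisenberg magnets}

\begin{crl}\label{C:periodic}
For a metric as in Theorem \ref{T:main}, there is $\tau>0$ with $e^{i\tau\Delta}=1$ if and only if the metric is nested and, after rescaling, $c$ and $Q|_{\mcX}$ take rational values.
\end{crl}

\begin{proof}
$(\Longleftarrow)$ By Proposition \ref{P:formula}, the eigenvalues are rational with bounded denominators.

$(\Longrightarrow)$ After rescaling, the eigenvalues are integers, so the metric is nested by Theorem \ref{T:main}. For any choice of positive roots and any dominant $\la\in\mcX$, equation \eqref{XY} shows that $Q(\la)+L(\la)$ is an eigenvalue, where $L(\la)=\sum_{\al>0}c(\al)(\la,\al)$. Comparing $\la$ with $2\la$, we see that $Q$ and $L$ are rational on dominant weights, and hence on $\mcX$. For two positive systems which differ only in the sign of $\al$, the forms $L$ differ by $2c(\al)(\,\cdot\,,\al)$. Thus $c(\al)$ is rational.
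\end{proof}

Finally, consider the Heisenberg Hamiltonian $H=\sum_{i<j}c_{ij}\,\mathbf{S}_i\cdot\mathbf{S}_j$ of $n$ spins $s_1,\ldots,s_n\in\frac12\Z_{\geq0}$. Its couplings form a labelling of $A_{n-1}$. This labelling is nested exactly when the system can be split repeatedly into two parts with a constant coupling between them. These are the systems diagonalized in \cite{SS}.

\begin{crl}\label{C:magnet}
If the couplings are nested, then for all spins the eigenvalues of $H$ are rational linear combinations of the $c_{ij}$. Otherwise, there is a choice of spins, at most four of them nonzero, for which some eigenvalue of $H$ is not expressible by radicals over the field generated by the $c_{ij}$.
\end{crl}

\begin{proof}
The state space is the weight space of weight $(2s_1,\ldots,2s_n)$ for the action of $\mathfrak{gl}_n$ on polynomials in the entries of a $2\times n$ matrix. On it, $E_{ij}E_{ji}=2\,\mathbf{S}_i\cdot\mathbf{S}_j+2s_is_j+2s_i$. The first assertion thus follows from Proposition \ref{P:formula}.

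In type A, admissibility reduces to the two conclusions of Proposition \ref{P:A}, and these are inherited by closed subsystems. By Proposition \ref{P:top} and induction, a labelling which is not nested violates one of them. The modules used in the proof of Proposition \ref{P:A} occur in the polynomials in three or four columns of the matrix. That proof therefore gives the second assertion.
\end{proof}

\end{document}
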